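\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Nst}{N^{\mathrm{st}}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Stable $k$-regular maps via periodic configurations of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the stable form of Borsuk's interpolation problem to leading order. For $d\geq 3$ the least target dimension of a stably $k$-regular map on a $d$-dimensional ball is $(d+1)k-O(k^{1-1/d})$, in the real and in the holomorphic setting. In particular, for large $k$ no stable map attains the dimension conjectured by Buczy\'nski, Januszkiewicz, Jelisiejew and Micha{\l}ek.
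\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $B$ be a closed ball, let $\F$ be $\R$ or $\C$, and consider a continuous map
\[
 f\colon B\to \F^N .
\]
One calls $f$ \emph{$k$-regular} if $f(x_1),\dots,f(x_k)$ are linearly independent whenever $x_1,\dots,x_k\in B$ are distinct. Equivalently, linear combinations of the components of $f$ interpolate arbitrary data at any $k$ nodes. A smooth or holomorphic map is \emph{stably $k$-regular} if the property survives all small perturbations in the same class, see Definition \ref{def:stable}. This leads to two problems, the first of which goes back to Chebyshev and Borsuk \cite{Borsuk}:
\begin{itemize}
\item Problem 1: Find the least $N$ for which a $k$-regular map exists.
\item Problem 2: Find the least $N$ for which a stably $k$-regular map exists. We denote this number by $\Nst(d,k)$, where $d$ is the dimension of $B$.
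\end{itemize}
In this paper we solve Problem 2 to leading order in $k$. We treat three settings in parallel. In each of them $e$ denotes the number of parameters, counted over $\F$, of a point of $B$ together with a weight in $\F$.
\[
\begin{array}{llll}
\text{(R)} & \text{smooth maps } \R^d\supset B\to\R^N, & d\geq 3, & e=d+1,\\
\text{(H)} & \text{holomorphic maps } \C^d\supset B\to\C^N, & d\geq 3, & e=d+1,\\
\text{(C)} & \text{smooth maps } \R^d\supset B\to\C^N, & d\geq 6, & e=d/2+1.
\end{array}
\]

We first recall what is known. General position produces $k$-regular maps with $N=\lceil ek\rceil$, see for example \cite{Handel}. Lower bounds have been obtained from the topology of configuration spaces, beginning with Boltyanskii, Ryshkov and Shashkin \cite{BRS} and Cohen and Handel \cite{CH}. Chisholm \cite{Chisholm} showed that a $k$-regular map $\R^d\to\R^N$ has $N\geq d(k-\alpha(k))+\alpha(k)$ if $d$ is a power of two, where $\alpha(k)$ is the binary digit sum. Blagojevi\'c, Cohen, L\"uck and Ziegler \cite{BCLZ} showed that a $k$-regular map $\C^m\to\C^N$ has $N\geq m(k-1)+1$ if $k$ is prime. We refer to \cite{BCCLZ} for further bounds and for corrections to the earlier literature. These bounds grow in $k$ with slope at most $d$, respectively $m$, that is, with slope at most $e-1$.

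In dimensions one and two the smaller slope is the correct one. On the line one has the moment curve $(1,x,\dots,x^{k-1})$. More generally, Buczy\'nski, Januszkiewicz, Jelisiejew and Micha{\l}ek \cite{BJJM} constructed $k$-regular maps on small balls in $\R^m$ and $\C^m$ with
\begin{equation}\label{equ:expected}
 N=m(k-1)+1,
\end{equation}
provided that $m\leq 2$ or $k\leq 9$. For all $m$ and $k\geq 2$ they obtained $N=(m+1)(k-1)$. Their maps are projections of a Veronese variety from a center that avoids a certain local secant variety, the \emph{areole}, and they are stable, see section \ref{sec:areole}. They conjectured that \eqref{equ:expected} is the answer to Problem 1 for maps $\C^m\to\C^N$, for all $m$ and $k$, and they raised the problem of estimating the dimension of the areole. Further examples and generalizations can be found in \cite{MM,JK}.

We show that, for stable maps, the gain over general position disappears from dimension three on.

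\begin{thm}\label{thm:main}
In each of the settings \textup{(R)}, \textup{(H)}, \textup{(C)} there is a constant $C_d$ such that for all $k\geq 1$
\[
 ek-C_d\,k^{1-1/d}\ \leq\ \Nst(d,k)\ \leq\ \lceil ek\rceil .
\]
\end{thm}

Concretely, fix $m\geq3$. Then a stably $k$-regular map on a ball in $\C^m$ needs $(m+1)k-o(k)$ complex coordinates, whether it is holomorphic or just smooth. Hence \eqref{equ:expected} is not attained by any stable map once $k$ is large, and the general upper bound of \cite{BJJM} is asymptotically optimal among stable maps.

The lower bound comes from the following statement, which involves no stability assumption and only uses the behavior of the map at a single point.

\begin{thm}\label{thm:jets}
Consider one of the settings \textup{(R)}, \textup{(H)}, \textup{(C)}, and let $s\geq 0$ be an integer with $\binom{s+2d}{d}\leq ek$. Let $f$ be a continuous $\F^N$-valued map defined near a point $p$, with an expansion
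\[
 f(p+x)=\sum_{|a|\leq s}f_a\,x^a+o(\|x\|^s)
\]
whose coefficients $f_a$ span $\F^N$. Then $f$ is not $k$-regular on any neighborhood of $p$.
\end{thm}

Note that these results do not decide Problem 1, nor the conjecture of \cite{BJJM} for arbitrary continuous maps. Some hypothesis on $f$ is really needed. For example, the real and imaginary parts of a holomorphic $k$-regular map on a ball in $\C^2$ give a $k$-regular map on a ball in $\R^4$ with $N=4k-2$, while a stable map needs $5k-o(k)$. Theorem \ref{thm:jets} says that a smooth map that beats the bound must have degenerate jets at every point. We shall also see in section \ref{sec:resolution} that in the setting (R) our bound cannot be detected on any compact family of configurations, which is how the topological bounds arise.

The proof constructs weighted configurations of points whose moments of degree $\leq s$ all vanish, and at which the moment map is a submersion. A parameter count shows that at least $\binom{s+d}{d}/e$ points are needed, and we achieve this number asymptotically. Our configurations are deformations of an explicit periodic subset of $\Z^d$, built from the body-centered cubic lattice.

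The deformation is an instance of Viro's patchworking \cite{Viro}. It is close to Draisma's tropical approach to secant dimensions \cite{Draisma}, in which Voronoi cells and codes are used to distribute the monomials among the points. The difference is that here every monomial is shared between points whose weights cancel. This makes the value of the moment map zero while its differential stays surjective. Such configurations are also related to the comparison of maximal and generic rank, for which we refer to \cite{BT,DeParis,BM}.

In section \ref{sec:applications} we apply the theorems to the dimension of the areole and to the recovery of atomic measures from generic samples.

\section{Notation and conventions}
\subsection{Measures and stability}
We write $\K$ for the field of the source, so that $\K=\C$ in the setting (H) and $\K=\R$ otherwise. We take $B\subset\K^d$ to be the closed unit ball. Maps on $B$ are understood to be smooth, respectively holomorphic, on a neighborhood of $B$. Polynomials on $\K^d$ have coefficients in $\F$, and are holomorphic in the setting (H).

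A \emph{measure with at most $k$ atoms} is a sum $\mu=\sum_{i=1}^k c_i\delta_{x_i}$ with $c_i\in\F$ and $x_i\in\K^d$. We put $\mu(f)=\sum_i c_if(x_i)$. Thus $f$ is $k$-regular on $B$ if and only if $\mu(f)\neq0$ for every nonzero such measure supported in $B$.

\begin{defn}\label{def:stable}
A map $f\colon B\to\F^N$ is \emph{stably $k$-regular} if there are $r\geq0$ and $\eta>0$ such that $f+h$ is $k$-regular for every map $h$ of the given class with $\|h\|_{C^r(B)}<\eta$.
\end{defn}

An analogous notion for neighborly embeddings is used in \cite{Vassiliev}.

\subsection{Lattices and Laurent polynomials}
For an integer vector $a$ we denote by $|a|$ the sum of its coordinates. We write $Q=\{0,1\}^d$ for the set of vertices of the unit cube, and $\#E$ for the cardinality of a finite set $E$.

For a Laurent polynomial $\Psi$ in variables $Z=(Z_1,\dots,Z_d)$, the coefficient of $Z^v$ is denoted by $[\Psi]_v$. We say that $\Psi$ \emph{avoids} a set $S\subset\Z^d$ if $[\Psi]_v=0$ for all $v\in S$.

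\section{A periodic configuration}\label{sec:periodic}
In this section we work in the settings (R) and (C). The setting (H) will be deduced from (R).

\subsection{Construction}
Consider the body-centered cubic lattice
\[
 \Lambda=\{u\in\Z^3\mid u_1\equiv u_2\equiv u_3 \bmod 2\}.
\]
We will use the following three properties.
\begin{itemize}
\item $\Lambda$ contains $2\Z^3$.
\item $\Lambda$ has index four in $\Z^3$, and its cosets are represented by $0$ and the three standard basis vectors $\epsilon_1,\epsilon_2,\epsilon_3$.
\item Every coset of $\Lambda$ meets every translate of $\{0,1\}^3$ in exactly two points, and these are opposite vertices.
\end{itemize}
Fix a function $\kappa\colon\Z^3\to\{0,1,2,3\}$ whose fibers are the four cosets.

Put $g=d-3$, and write the points of $\Z^d$ as $v=(u,y)$ with $u\in\Z^3$ and $y\in\Z^g$. Let $n=d+1$ in the setting (R) and $n=d+2$ in the setting (C). For an integer $j$ we define
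\[
 S_j=\{(u,y)\in\Z^d \mid |y|\equiv\kappa(u)+j \bmod n\}.
\]
Our configuration is the following set $S\subset\Z^d$, with weights $\gamma_v\in\F\setminus\{0\}$ for $v=(u,y)\in S$.
\begin{itemize}
\item In the setting (R) we take $S=S_0$ and $\gamma_v=(-1)^{u_1}$.
\item In the setting (C) we take $S=S_0\sqcup S_4$. We put $\gamma_v=(-1)^{u_1}$ on $S_0$ and $\gamma_v=\sqrt{-1}\,(-1)^{u_1}$ on $S_4$.
\end{itemize}
In the second case $n\geq8$, so that the residues of $0,1,\dots,7$ are distinct. In particular $S_0$ and $S_4$ are indeed disjoint.

\begin{lemma}\label{lem:basic}
The weighted set $S$ has the following properties.
\begin{enumerate}
\item For every finite $E\subset\Z^d$ some translate of $S$ meets $E$ in at most $\#E/e$ points.
\item For every $a\in\Z^d$ we have $\sum_{v\in S\cap(a+Q)}\gamma_v=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $S$ is invariant under $2n\Z^d$. If $g=0$ it is a coset of $\Lambda$ and has density $1/4=1/e$. If $g\geq1$, then for each fixed $u$ the condition defining $S_j$ holds for a proportion $1/n$ of the vectors $y$. Hence $S$ has density $1/(d+1)$ in the setting (R) and $2/(d+2)$ in the setting (C), which is again $1/e$. The first assertion follows by averaging over all translations modulo $2n\Z^d$.

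For fixed $y$, the set of $u$ with $(u,y)\in S_j$ is either empty or a coset of $\Lambda$. A coset meets a unit cube in two opposite vertices, and $(-1)^{u_1}$ takes opposite values at these. This shows the second assertion.
\end{proof}

\subsection{A uniqueness property}
The next two statements will be responsible for the surjectivity of the differential of the moment map. We begin with three variables.

\begin{lemma}\label{lem:three}
Let $\Theta\in\R[z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}]$ be divisible by $(1+z_1)(1+z_2)(1+z_3)$, and let $L$ be a coset of $\Lambda$. If $\Theta$ and the three quotients $\Theta/(1+z_i)$ all avoid $L$, then $\Theta=0$.
\end{lemma}
\begin{proof}
Since $L+2\epsilon_i=L$, the Laurent polynomial
\[
 (1-z_i^2)\,\frac{\Theta}{1+z_i}=\Theta-z_i\Theta
\]
avoids $L$. Hence so does $z_i\Theta$. It follows that $\Theta$ avoids $L$, $L-\epsilon_1$, $L-\epsilon_2$ and $L-\epsilon_3$, and these four cosets cover $\Z^3$.
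\end{proof}

\begin{prop}\label{prop:unique}
Let $\Psi\in\F[Z_1^{\pm1},\dots,Z_d^{\pm1}]$ be divisible by $\prod_i(1+Z_i)$, and put $\Psi_i=\Psi/(1+Z_i)$. Suppose that
\begin{equation}\label{equ:conditions}
 [\Psi]_v=0\quad\text{and}\quad \Re\bigl(\gamma_v[\Psi_i]_v\bigr)=0
 \qquad\text{for all $v\in S$ and $i=1,\dots,d$.}
\end{equation}
Then $\Psi=0$.
\end{prop}
\begin{proof}
In the setting (R) let $\Theta=\Psi$ and $j=0$. In the setting (C) there are two cases to consider: either $\Theta$ is the coefficientwise real part of $\Psi$ and $j=0$, or $\Theta$ is the imaginary part and $j=4$. In all cases $\Theta$ is real and divisible by $\prod_i(1+Z_i)$, and \eqref{equ:conditions} implies:
\begin{itemize}
\item $\Theta$ and all quotients $\Theta/(1+Z_i)$ avoid $S_j$.
\item In the setting (C), $\Theta$ also avoids $S_{4-j}$.
\end{itemize}
It suffices to show that $\Theta=0$. We write $Z=(z_1,z_2,z_3,w_1,\dots,w_g)$.

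First fix $y\in\Z^g$ such that $|y|$ is congruent to one of $j,\dots,j+3$ modulo $n$. Then $\{u\mid (u,y)\in S_j\}$ is a coset of $\Lambda$. The coefficient of $w^y$ in $\Theta$ is a Laurent polynomial in $z$ that satisfies the hypotheses of Lemma \ref{lem:three} for this coset, and so it vanishes. If $g=0$ this finishes the proof.

Next let $g\geq1$ and fix $u\in\Z^3$. Let $\theta(w)$ be the coefficient of $z^u$ in $\Theta$. We grade Laurent polynomials in $w$ by total degree modulo $n$ and decompose
\[
 \theta=\sum_{l\in\Z/n}\theta_l .
\]
By the previous step $\theta_l=0$ for $l=j,\dots,j+3$. In the setting (C) we also have $\theta_l=0$ for $l=\kappa(u)+4-j$, and this is a fifth residue. In either setting exactly $g$ components remain unknown, since $(d+1)-4=(d+2)-5=g$.

Put $\rho=\kappa(u)+j$. For $i=1,\dots,g$ the degree $\rho$ component of $\theta/(1+w_i)$ is zero, because $\Theta/(1+w_i)$ avoids $S_j$. We multiply by the element
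\[
 1-(-w_i)^n=(1+w_i)\sum_{p=0}^{n-1}(-w_i)^p,
\]
which has degree $0\in\Z/n$, and obtain
\[
 \sum_{p=0}^{n-1}(-w_i)^p\,\theta_{\rho-p}=0\qquad\text{for } i=1,\dots,g.
\]
This is a system of $g$ linear equations for the $g$ unknown components. Its matrix is $\bigl((-w_i)^{p_l}\bigr)_{i,l=1}^g$ for distinct integers $p_1,\dots,p_g$. The $g!$ terms of the determinant are distinct monomials up to sign, so the determinant is nonzero. Hence $\theta=0$. Since $u$ was arbitrary, $\Theta=0$.
\end{proof}

\section{Regular null configurations}\label{sec:null}
Let $A\subset\Z_{\geq0}^d$ be a nonempty finite set. We consider the moment map
\[
 M_A\colon(\K^d\times\F)^r\to\F^A,\qquad
 M_A(x,c)=\Bigl(\sum_{i=1}^r c_i\,x_i^a\Bigr)_{a\in A}.
\]

\begin{defn}
A \emph{regular null configuration} of size $r$ for $A$ is a point $(x,c)\in(\K^d\times\F)^r$, with the $x_i$ distinct and the $c_i$ nonzero, such that $M_A(x,c)=0$ and the differential of $M_A$ at $(x,c)$ is surjective.
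\end{defn}

Surjectivity forces $r\geq\#A/e$. This bound is attained up to a boundary term.

\begin{prop}\label{prop:null}
In each of the settings \textup{(R)}, \textup{(H)}, \textup{(C)} there is a regular null configuration for $A$ of size at most $\#(A+Q)/e$.
\end{prop}
\begin{proof}
The map $M_A$ is polynomial with integer coefficients. Hence a regular null configuration for the setting (R) is also one for (H), and we only need to consider (R) and (C).

Lemma \ref{lem:basic}(2) and Proposition \ref{prop:unique} remain true if $S$ is translated together with its weights. By Lemma \ref{lem:basic}(1) we may therefore assume that the set
\[
 T=S\cap(A+Q)
\]
has at most $\#(A+Q)/e$ elements. The points of our configuration will be indexed by $T$.

Define $q\colon\Z^d\to\Z$ by $q(v)=\frac12\sum_i v_i(v_i-1)$. Then $q\geq0$, and $q(v)=0$ if and only if $v\in Q$. Furthermore
\begin{equation}\label{equ:q}
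 q(v-a)=q(v)-\langle v,a\rangle+q(-a).
\end{equation}
For $t>0$ we introduce new coordinates $\xi_v\in\R_{>0}^d$ and $b_v\in\F$, for $v\in T$, by setting
\begin{equation}\label{equ:coordinates}
 x_v=\bigl(t^{-v_1}\xi_{v,1},\dots,t^{-v_d}\xi_{v,d}\bigr),
 \qquad
 c_v=t^{q(v)}\,b_v\,\xi_v^{-v}.
\end{equation}
For fixed $t$ this is a diffeomorphism of $(\R_{>0}^d\times\F)^T$. By \eqref{equ:q} we have
\[
 t^{q(-a)}\,M_A(x,c)_a=\sum_{v\in T}t^{q(v-a)}\,b_v\,\xi_v^{a-v}=:G_a(t,\xi,b).
\]
The right-hand side is polynomial in $t$, and
\[
 G_a(0,\xi,b)=\sum_{v\in S\cap(a+Q)}b_v\,\xi_v^{a-v}.
\]
Let $o$ be the point with $\xi_v=(1,\dots,1)$ and $b_v=\gamma_v$ for all $v\in T$. Then $G(0,o)=0$ by Lemma \ref{lem:basic}(2).

We claim that the differential of $G(0,-)$ at $o$ is surjective. Consider a real linear functional on $\F^A$ that vanishes on its image. It has the form $m\mapsto\Re\sum_a\phi_am_a$ for some $\phi\in\F^A$. Put
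\[
 \Psi=\Bigl(\sum_{a\in A}\phi_aZ^a\Bigr)\prod_{i=1}^d(1+Z_i),
 \qquad \Psi_i=\frac{\Psi}{1+Z_i}.
\]
For $v\in T$ we compute, at $t=0$ and the point $o$,
\begin{align*}
 \sum_a\phi_a\frac{\partial G_a}{\partial b_v}
 &=\sum_{\substack{a\in A\\ v-a\in Q}}\phi_a=[\Psi]_v,\\
 \sum_a\phi_a\frac{\partial G_a}{\partial \xi_{v,i}}
 &=-\gamma_v\sum_{\substack{a\in A,\ v-a\in Q\\ v_i-a_i=1}}\phi_a
 =-\gamma_v[Z_i\Psi_i]_v=\gamma_v\bigl([\Psi_i]_v-[\Psi]_v\bigr).
\end{align*}
The variable $b_v$ ranges over $\F$, so the first line gives $[\Psi]_v=0$. The variable $\xi_{v,i}$ is real, so the second line then gives $\Re(\gamma_v[\Psi_i]_v)=0$. Thus \eqref{equ:conditions} holds for $v\in T$. It holds trivially for $v\in S\setminus T$, because $\Psi$ and the $\Psi_i$ only contain monomials from $A+Q$. By Proposition \ref{prop:unique} we have $\Psi=0$. Hence $\phi=0$, and the claim follows.

By the implicit function theorem, for small $t>0$ the map $G(t,-)$ has a zero at which its differential is surjective, and this zero tends to $o$ as $t\to0$. Via \eqref{equ:coordinates} it defines a zero $(x,c)$ of $M_A$ with surjective differential. For small $t$ the weights $c_v$ are nonzero. The points $x_v$ are distinct as well, since $\log x_{v,i}/\log(1/t)\to v_i$.
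\end{proof}

\section{Main results and proof of Theorems \ref{thm:main} and \ref{thm:jets}}

\subsection{Proof of Theorem \ref{thm:jets}}
Let $A=\{a\in\Z_{\geq0}^d\mid |a|\leq s\}$. All elements of $A+Q$ have degree at most $s+d$, and so
\[
 \#(A+Q)\leq\binom{s+2d}{d}\leq ek.
\]
By Proposition \ref{prop:null} there is a regular null configuration for $A$ of size $r\leq k$. Since $M_A$ is a submersion at this point, we find a closed ball $U\subset\F^A$ around $0$ and a continuous map
\[
 U\to(\K^d\times\F)^r,\qquad m\mapsto(x(m),c(m)),
\]
such that $M_A(x(m),c(m))=m$, the points $x_i(m)$ are distinct, and the weights $c_i(m)$ are nonzero. For $\varepsilon>0$ consider the nonzero measures
\[
 \mu_{\varepsilon,m}=\sum_{i=1}^r c_i(m)\,\delta_{p+\varepsilon x_i(m)} .
\]

Let $L\colon\F^A\to\F^N$ be the linear map $m\mapsto\sum_a m_af_a$. It is surjective by assumption, and we choose a linear right inverse $R$. Let $D_\varepsilon$ be the diagonal automorphism of $\F^A$ with entries $\varepsilon^{|a|}$. The expansion of $f$ gives
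\[
 \mu_{\varepsilon,m}(f)=LD_\varepsilon m+E_\varepsilon(m),
\]
where $E_\varepsilon$ is continuous and $E_\varepsilon(m)=o(\varepsilon^s)$ uniformly on $U$. We have $\|D_\varepsilon^{-1}\|=O(\varepsilon^{-s})$. Hence for all small $\varepsilon$ the continuous map
\[
 m\mapsto -D_\varepsilon^{-1}R\,E_\varepsilon(m)
\]
sends $U$ to itself, and it has a fixed point $m$ by Brouwer's theorem. At this point $LD_\varepsilon m=-E_\varepsilon(m)$, that is, $\mu_{\varepsilon,m}(f)=0$. The measure $\mu_{\varepsilon,m}$ has at most $k$ atoms, and they tend to $p$ as $\varepsilon\to0$. \hfill\qed

\subsection{A criterion for stability}\label{sec:criterion}
The upper bound is the usual general position argument, but we need to check that it yields stable maps. We use the local form of the argument from \cite{BJJM}. This subsection is valid for all $d\geq1$.

Let $P$ be the space of polynomials on $\K^d$ of degree at most $D$, for some fixed $D\geq k-1$, and choose a norm on its dual $P^*$. For a measure $\mu$ we denote by $\bar\mu\in P^*$ its restriction to $P$. If $\mu\neq0$ has at most $k$ atoms, then $\bar\mu\neq0$ by polynomial interpolation.

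Let $\cC_\rho\subset P^*$ be the closure of the set of all $\bar\mu$, where $\mu$ has at most $k$ atoms and is supported in $\rho B$. We put
\[
 \cA=\bigcap_{\rho>0}\cC_\rho .
\]
This is a closed semialgebraic set, invariant under scalar multiplication. Write $\dim_\F\cA$ for its real dimension divided by $\dim_\R\F$. Since $\cA\subset\cC_1$, we have $\dim_\F\cA\leq ek$.

A polynomial map $f\colon\K^d\to\F^N$ of degree at most $D$ is the same as a linear map $\pi\colon P^*\to\F^N$, via $\mu(f)=\pi(\bar\mu)$.

\begin{lemma}\label{lem:stable}
If $\ker\pi\cap\cA=\{0\}$, then the map $x\mapsto f(\rho x)$ is stably $k$-regular on $B$ for some $\rho>0$.
\end{lemma}
\begin{proof}
The intersections of $\ker\pi\cap\cC_\rho$ with the unit sphere are nested compact sets with empty intersection. Hence one of them is empty. For this $\rho$ there is an $\eta>0$ such that
\begin{equation}\label{equ:lower}
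 \|\mu(f)\|\geq\eta\,\|\bar\mu\|
\end{equation}
for all measures $\mu$ with at most $k$ atoms in $\rho B$.

Let $\mu$ be supported on $x_1,\dots,x_k\in\rho B$, and let $h$ be a smooth, respectively holomorphic, map on $\rho B$. Recall the Kergin interpolant \cite{Kergin,Micchelli}
\[
 Kh(x)=\sum_{j=1}^{k}\int_{\Delta^{j-1}}
 (d^{\,j-1}h)_{t_1x_1+\dots+t_jx_j}(x-x_1,\dots,x-x_{j-1})\,dt ,
\]
where $\Delta^{j-1}$ is the standard simplex. It is a polynomial map of degree at most $k-1$ that agrees with $h$ at $x_1,\dots,x_k$. The formula shows that $Kh$ is holomorphic if $h$ is. It also shows that the coefficients of $Kh$ are bounded by a constant times $\|h\|_{C^{k-1}(\rho B)}$, uniformly in the $x_i$. Therefore
\[
 \|\mu(h)\|=\|\mu(Kh)\|\leq C\,\|h\|_{C^{k-1}(\rho B)}\,\|\bar\mu\|
\]
with $C$ independent of $\mu$ and $h$. Together with \eqref{equ:lower} this shows that $f+h$ is $k$-regular on $\rho B$ as soon as $\|h\|_{C^{k-1}(\rho B)}<\eta/C$.
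\end{proof}

\begin{cor}\label{cor:upper}
We have $\Nst(d,k)\leq\lceil\dim_\F\cA\rceil\leq\lceil ek\rceil$.
\end{cor}
\begin{proof}
Let $N\geq\dim_\F\cA$. The unit vectors of $\cA$ form a semialgebraic set of real dimension less than $N\dim_\R\F$. For each such vector $\phi$, the condition $\pi(\phi)=0$ on $\pi$ has real codimension $N\dim_\R\F$. Hence a generic $\pi$ vanishes on none of them, and Lemma \ref{lem:stable} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The upper bound is Corollary \ref{cor:upper}. For the lower bound we may assume that $ek\geq\binom{2d}{d}$, by enlarging $C_d$. Let $s\geq0$ be maximal with $\binom{s+2d}{d}\leq ek$. Then $s=O(k^{1/d})$, and by maximality
\begin{equation}\label{equ:choice}
 \binom{s+d}{d}=\binom{s+1+2d}{d}-O\bigl((s+1)^{d-1}\bigr)\geq ek-C_d\,k^{1-1/d}.
\end{equation}

Suppose that $f\colon B\to\F^N$ is stably $k$-regular with $N\leq\binom{s+d}{d}$. The Taylor coefficients of $f$ at $0$ of degree at most $s$ form a matrix with $N$ rows and $\binom{s+d}{d}$ columns. By adding to $f$ an arbitrarily small polynomial map we can make this matrix have rank $N$. The perturbed map is not $k$-regular by Theorem \ref{thm:jets}, which contradicts stability. Hence $\Nst(d,k)>\binom{s+d}{d}$, and the theorem follows from \eqref{equ:choice}. \hfill\qed

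\section{Applications and complements}\label{sec:applications}

\subsection{The dimension of the areole}\label{sec:areole}
Let $\mathfrak a_k\subset\mathbb P(P^*)$ be the $k$-th areole at the origin of the degree $D\geq k-1$ Veronese embedding of $\C^m$. This is the variety swept out by the linear spans of the smoothable subschemes of length at most $k$ supported at the origin \cite{BJJM}.

By compactness of the Hilbert scheme, a sequence of $k$-point configurations converging to the origin has a subsequence that converges to such a subscheme. The linear spans converge as well, since they have constant dimension. Hence $\mathfrak a_k$ contains the projectivization of the cone $\cA$ of section \ref{sec:criterion}. By Lemma \ref{lem:stable}, a projection whose center avoids the areole is therefore stably $k$-regular on a small ball. This applies to the maps constructed in \cite{BJJM}.

\begin{cor}
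For fixed $m\geq3$ we have $\dim\mathfrak a_k=(m+1)k-O(k^{1-1/m})$.
\end{cor}
\begin{proof}
The areole lies in the $k$-th secant variety, which has dimension at most $(m+1)k-1$. Conversely, $\dim\mathfrak a_k+1\geq\lceil\dim_\C\cA\rceil\geq\Nst(m,k)$ by Corollary \ref{cor:upper}, and we apply Theorem \ref{thm:main} in the setting (H).
\end{proof}

For comparison, we record that in the holomorphic case the value \eqref{equ:expected} is always a lower bound, for an elementary reason.

\begin{prop}\label{prop:krull}
A holomorphic $k$-regular map on a ball in $\C^m$ has $N\geq m(k-1)+1$.
\end{prop}
\begin{proof}
We may assume $k\geq2$. After shrinking the ball and dividing by a nonvanishing component, we may also assume that one component of $f$ equals $1$. Let $p$ be the center of the ball. Then
\[
 f(x_1)+\dots+f(x_{k-1})=(k-1)f(p)
\]
is a system of $N-1$ holomorphic equations in $m(k-1)$ variables. At a solution, $k$-regularity forces the measure $\sum_i\delta_{x_i}-(k-1)\delta_p$ to be zero. Hence $(p,\dots,p)$ is the only solution, and so $N-1\geq m(k-1)$.
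\end{proof}

Together with \cite{BJJM} this shows that the holomorphic answer to Problem 2 is exactly \eqref{equ:expected} for $m\leq2$. Its slope in $k$ is thus $1,2,4,5,6,\dots$ for $m=1,2,3,4,5,\dots$.

\subsection{Recovering measures from generic samples}
A map $f$ is $2\ell$-regular if and only if measures with at most $\ell$ atoms are determined by $\mu(f)$. Let $\sigma\colon\R\to\R$ be analytic and not a polynomial, and consider the maps with components
\begin{equation}\label{equ:ridge}
 f_j(x)=\sigma(\langle\omega_j,x\rangle+\beta_j),\qquad j=1,\dots,N,
\end{equation}
for $\omega_j\in\R^d$ and $\beta_j\in\R$. Amir, Gortler, Avni, Ravina and Dym \cite{Amir} showed that for $N\geq2\ell(d+1)+1$ and almost all parameters, real measures on $\R^d$ with at most $\ell$ atoms are determined by $\mu(f)$. For $d\geq3$ their bound is asymptotically sharp, even if the atoms are confined to an arbitrarily small ball. There is an analogous lower bound for Fourier samples.

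\begin{cor}
There is a constant $C'_d$ such that the following holds for every open ball in $\R^d$.
\begin{enumerate}
\item Let $d\geq3$ and $N\leq2\ell(d+1)-C'_d\,\ell^{1-1/d}$. Then for almost all parameters in \eqref{equ:ridge} there are real measures $\mu\neq\nu$ in the ball, with at most $\ell$ atoms each, such that $\mu(f)=\nu(f)$.
\item Let $d\geq6$ and $N\leq\ell(d+2)-C'_d\,\ell^{1-1/d}$. Then for almost all $\omega_1,\dots,\omega_N\in\R^d$ there are complex measures $\mu\neq\nu$ in the ball, with at most $\ell$ atoms each, whose Fourier transforms agree at all the $\omega_j$.
\end{enumerate}
\end{cor}
\begin{proof}
Put $k=2\ell$ and choose $s$ as in \eqref{equ:choice}, so that $N\leq\binom{s+d}{d}$ for a suitable $C'_d$. Let $p$ be the center of the ball. The coefficient of $x^a$ in the Taylor expansion of $\sigma(\langle\omega,p+x\rangle+\beta)$ is
\[
 \sigma^{(|a|)}(\langle\omega,p\rangle+\beta)\,\frac{\omega^a}{a!}.
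\]
No derivative of $\sigma$ vanishes identically. Hence for $|a|\leq s$ these are linearly independent analytic functions of $(\omega,\beta)$. It follows that for almost all parameters the Taylor coefficients of $f$ of degree at most $s$ span $\R^N$. Theorem \ref{thm:jets} yields a nonzero measure in the ball with at most $2\ell$ atoms that annihilates $f$, and we write it as $\mu-\nu$.

The second assertion follows in the same way in the setting (C), using the functions $\exp(\sqrt{-1}\,\langle\omega,x\rangle)$.
\end{proof}

\subsection{Separated configurations}\label{sec:resolution}
The configurations in the proof of Theorem \ref{thm:jets} shrink to a point. In the real case this cannot be avoided, since at any fixed resolution the slope $d$ suffices.

\begin{prop}
For all $d,k\geq1$ and $\delta>0$ there is a smooth map $f\colon\R^d\supset B\to\R^{dk}$ such that $f(x_1),\dots,f(x_k)$ are linearly independent whenever the $x_i$ have mutual distances at least $\delta$.
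\end{prop}
\begin{proof}
We write the points of $B$ as $(y,z)\in[-1,1]^{d-1}\times[-1,1]$. Choose a finite smooth partition of unity $\lambda_1,\lambda_2,\dots$ on $[-1,1]^{d-1}$, with supports of diameter less than $\delta$, such that at most $d$ of the functions are nonzero at any point. For example, take one that is subordinate to the open stars of a fine triangulation. Let $\Gamma(t)=(1,t,\dots,t^{dk-1})$ and define
\[
 f(y,z)=\sum_j\lambda_j(y)\,\Gamma(3j+z).
\]
Suppose that $\sum_{i=1}^kc_if(y_i,z_i)=0$. Then the measure
\[
 \nu=\sum_{i,j}c_i\,\lambda_j(y_i)\,\delta_{3j+z_i}
\]
on $\R$ has at most $dk$ atoms and annihilates $\Gamma$, and hence it is zero.

Fix $i$ and choose $j$ with $\lambda_j(y_i)\neq0$. Another index $i'$ contributes to the atom at $3j+z_i$ only if $z_{i'}=z_i$ and $\lambda_j(y_{i'})\neq0$. This is impossible for points at distance at least $\delta$. Hence $c_i\lambda_j(y_i)=0$, so that $c_i=0$.
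\end{proof}

Consequently, an argument that only tests $k$-regularity on a fixed compact subset of the configuration space, such as a cycle carrying a characteristic class, cannot prove a lower bound larger than $dk$ for real maps.

\end{document}
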